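\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,bm,hyperref}
\numberwithin{equation}{section}
\renewcommand\d{\partial}
\newcommand\R{\mathbb R}\newcommand\Z{\mathbb Z}\newcommand\T{\mathbb T}
\newcommand\e{\varepsilon}
\newcommand\ts{t_\star}
\newcommand\op{{\rm op}}
\newcommand\re{\Re e\,}
\newcommand\cL{\mathcal L}\newcommand\cD{\mathcal D}\newcommand\cE{\mathcal E}
\newcommand\cQ{\mathcal Q}\newcommand\cU{\mathcal U}
\newcommand\bh{{\bm h}}\newcommand\bmu{{\bm \mu}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\be{\begin{equation}}\newcommand\ee{\end{equation}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ass}[lem]{Assumption}

\begin{document}

\title{The viscous delay at a loss of hyperbolicity in quasilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
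Strani and Texier [{\it Time-delayed instabilities in complex Burgers equations}, 2015] showed on a scalar model that a small viscosity postpones the instability caused by a loss of hyperbolicity. We determine the order of this delay for quasilinear systems in any space dimension, near a smooth solution that loses hyperbolicity in the generic way. If the viscosity is $\e$ and the datum carries a noise of size $\nu,$ then viscous solutions follow the inviscid one for a time of order $(\e\log(1/\nu))^{1/3}$ past the transition. Within a time of the same order their gradients become large, for all perturbations outside a thin slab. For random Sobolev data the delay is almost surely of order $(\e|\log\e|)^{1/3}.$ The results apply to van der Waals gas dynamics.
\end{abstract}

\maketitle

\section{Introduction}

For quasilinear systems with a small viscosity,
$$ {\rm (S)}_\e \qquad \d_t u+\sum_{1\le j\le d}A_j(t,x,u)\d_j u-\e\Delta u=F(t,x,u), $$
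where $u(t,x)\in\R^N$ and $x\in\T^d=(\R/2\pi\Z)^d,$ we study solutions near an inviscid solution that ceases to be hyperbolic at a time $\ts>0.$ We prove that they stay regular beyond $\ts,$ and that the instability sets in after the delay
\be\label{law}
t-\ts\ \asymp\ \delta_\nu:=\big(\e\log(1/\nu)\big)^{1/3},
\ee
where $\nu$ is the size of the perturbation of the datum. The inviscid solution may be large and need not be homogeneous in space.

\subsection{Background}
For $\e=0,$ a defect of hyperbolicity causes an instantaneous instability. M\'etivier \cite{Me} proved this for initially elliptic systems. Lerner, Morimoto and Xu \cite{LMX} treated complex scalar equations that leave the hyperbolic region at the initial time. Lerner, Nguyen and Texier \cite{LNT} classified such transitions for systems and disproved H\"older continuity of the flow. In the generic transition two real eigenvalues meet in a Jordan block and leave the real axis like $\pm i(t-\ts)^{1/2}.$ Morisse \cite{Mo} obtained instabilities in Gevrey classes, and Ndoumajoud and Texier \cite{NT} obtained non-existence results.

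Strani and Texier \cite{ST} noticed that computations do not show the instantaneous instability, and they attributed this to numerical diffusion. For $\d_tu+u\d_xu-\e\d_x^2u=i,$ with data oscillating at frequency $1/\e,$ they proved that oscillations of small amplitude remain bounded for a time $O(1).$ For amplitudes $\e^\alpha$ with $\alpha>1/3$ they also proved a later exponential growth. They left the nonlinear stage of the instability open. Section 1.5 of \cite{ST} names two obstacles: the symbol depends on the rapidly varying solution, and one needs a lower bound for the unstable component at the transition.

To our knowledge the length of the delay was not known for systems at a generic transition. Delayed loss of stability is classical for slow--fast differential equations \cite{Ne}, and it has been established for some parabolic problems near a Hopf or Turing bifurcation \cite{ADVW,HJK}. In our problem the inviscid growth rates are unbounded, the unstable frequencies tend to infinity as $\e\to0,$ and the elliptic region may be born at a single point.

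\subsection{Observations}
The scale \eqref{law} can be read on the system
$$ \d_tu_1+\d_xu_2-\e\d_x^2u_1=-1,\qquad \d_tu_2+u_1\d_xu_1-\e\d_x^2u_2=0, $$
which has the solution $(\ts-t,0).$ After linearization, the Fourier mode $\xi$ of the first component is $e^{-\e\xi^2t}y(t),$ where $y$ solves the Airy equation $y''=\xi^2(t-\ts)y.$ Up to algebraic factors, its amplification at a time $t>\ts$ is
$$ \exp\Big(\tfrac23|\xi|(t-\ts)^{3/2}-\e\xi^2t\Big). $$
The maximum of the exponent over $\xi$ is $(t-\ts)^3/(9\e t).$ It reaches $\log(1/\nu)$ when $t-\ts$ is of order $\delta_\nu.$

Another reading carries over to variable coefficients. During the hyperbolic phase, viscosity gives the noise a radius of analyticity of order $(\e\log(1/\nu))^{1/2}$ while keeping it small. The elliptic phase consumes this radius at the speed $(t-\ts)^{1/2}.$

\subsection{Results}
The $A_j$ and $F$ are real and real-analytic on $\R\times\T^d\times{\mathcal O},$ with ${\mathcal O}\subset\R^N$ open. We write $A(t,x,u,\xi)=\sum\xi_jA_j(t,x,u),$ and we fix an integer $s>d/2+1.$ Let $\phi\in C^\infty([0,\ts]\times\T^d;{\mathcal O})$ solve ${\rm (S)}_0,$ with datum $a=\phi(0).$ We extend $\phi$ smoothly to slightly later times, and analytically if it is analytic on $[0,\ts]\times\T^d.$

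\begin{ass}\label{ass}
{\rm (i)} Near each point $(t,x,\phi(t,x),\omega)$ with $0\le t\le\ts$ and $|\omega|=1,$ the matrix $A(t,x,u,\omega)$ is smoothly conjugate to a block diagonal matrix. Each block is a real scalar or has the form $\begin{pmatrix}\mu&1\\ h&\mu\end{pmatrix},$ with $\mu$ and $h$ real.

{\rm (ii)} Evaluated along $\phi,$ the functions $h$ are positive for $t<\ts.$ At least one of them has a zero at $t=\ts,$ and at each such zero the time derivative of $h(t,x,\phi(t,x),\omega)$ is negative.
\end{ass}

This covers the generic transition of \cite{LNT}. Suppose that the characteristic polynomial $p$ has simple real roots for $t<\ts.$ Suppose that it has multiple roots at $t=\ts,$ and that $\d_\lambda^2p\,\d_tp>0$ at each of them. The traceless part $B$ of the corresponding $2\times2$ block satisfies $B^2=h\,{\rm Id}$ with $\d_th<0.$ Hence $B\ne0,$ and a basis of the form $(Be,e)$ gives the normal form.

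The assumption also covers the isentropic Euler equations with a van der Waals pressure $p(\varrho),$ in any dimension. There $h=p'(\varrho),$ and (ii) asks that $p''(\varrho)\,{\rm div}\,v>0$ where $p'(\varrho)$ first vanishes. To obtain examples, prescribe such an analytic state at time $\ts$ and solve backward for a short time by the Cauchy--Kovalevskaya theorem.

\begin{theo}\label{th1}
Under Assumption {\rm\ref{ass}} there are positive constants $c,$ $c_0,$ $C,$ $K_0$ with the following property. Let either
\begin{itemize}
\item $\nu=\e^K,$ with $K\ge K_0$ fixed, or
\item $\phi$ be analytic and $e^{-c_0/\e}\le\nu\le\e^{K_0}.$
\end{itemize}
For $\|b\|_{H^s}\le\nu,$ let $u$ be the solution to ${\rm (S)}_\e$ with datum $a+b.$ Then, for $\e$ small enough:

{\rm (a)} For every such $b,$ the solution exists on $[0,\ts+c\delta_\nu],$ and there $\|u(t)-\phi(t)\|_{H^s}\le C\e.$

{\rm (b)} There is a unit vector $e\in H^s,$ depending on $\e$ and $\nu,$ such that whenever $|(b,e)_{H^s}|>\nu^{1+c},$
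$$ \|\nabla u(t)\|_{L^\infty}>c\,\delta_\nu^{-1/2}\qquad\mbox{for some } t\le\ts+C\delta_\nu. $$
\end{theo}

Thus the perturbations that fail to trigger the instability lie in a slab of relative width $\nu^c.$ Part (a) is proved in Section \ref{sec:delay} and part (b) in Section \ref{sec:growth}.

A datum of finite regularity supplies its own noise. Let $T_\e(u_0,M)$ be the supremum of the times up to which the solution to ${\rm (S)}_\e$ with datum $u_0$ exists and satisfies $\|\nabla u\|_{L^\infty}\le M.$ Let $(e_j)$ be the real trigonometric orthonormal basis of $L^2(\T^d;\R^N),$ let $(g_j)$ be independent standard Gaussian variables, and put
$$ G_\sigma=\sum_j g_j\,(1-\Delta)^{-\sigma/2}e_j. $$

\begin{theo}\label{th2}
Under Assumption {\rm\ref{ass}} there are an open neighborhood $\cU$ of $a$ in some space $H^{s_1},$ and positive constants $c,$ $C,$ $M_0,$ $\sigma_0,$ with the following properties. Each $a'\in\cU$ generates a classical solution to ${\rm (S)}_0$ up to a time $\ts(a')$ at which it loses hyperbolicity. Let $a'=a+\varsigma G_\sigma,$ with $\varsigma>0$ and $\sigma\ge\sigma_0.$ Then, almost surely on the event $\{a'\in\cU\},$ for $\e=1/n$ and all large integers $n,$
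$$ c\,(\sigma\e|\log\e|)^{1/3}\le T_\e(a',M)-\ts(a')\le C\,(\sigma\e|\log\e|)^{1/3} $$
for all $M$ such that $M_0\le M\le c\,(\sigma\e|\log\e|)^{-1/6}.$
\end{theo}

The probability of $\{a'\in\cU\}$ tends to $1$ as $\varsigma\to0.$ Theorem \ref{th2} is proved in Section \ref{sec:random}.

\subsection{Comments}
{\it On the statements.} In the analytic case the law holds from polynomially small to exponentially small noise. For $\nu=e^{-\kappa/\e}$ the delay is of order $\kappa^{1/3},$ independently of $\e,$ like the delays in \cite{ST}. When $\delta_\nu\to0,$ the gradients in (b) are unbounded as $\e\to0,$ although the inviscid solution is smooth up to $\ts.$ We do not claim blow-up for fixed $\e.$

\smallskip
{\it On the proof of the delay.} We combine a regularized symmetrizer, in the manner of Colombini, De Giorgi and Spagnolo \cite{CDS}, with a radius of analyticity created by the viscosity, as in Foias and Temam \cite{FT}. The logarithmic gain in this radius is related to the estimates of Herbst and Skibsted \cite{HS}.

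\smallskip
{\it On the proof of the instability.} The main tool is an indefinite energy that decreases through the transition (Proposition \ref{prop:energy}). It yields a Carleman estimate that is uniform in $\e$ and absorbs large terms of order zero. As long as the gradient is under control, the whole nonlinearity is such a term. This removes the first obstacle named in \cite{ST}, and no sharp upper bound for the linearized flow is needed. The second obstacle is removed by solving backward from an unstable wave packet.

The use of a negative energy to force growth goes back to Levine \cite{Lev}. The sign condition that we exploit is H\"ormander's pseudo-convexity \cite[Chapter 28]{Ho}. The backward construction is a form of quasi-reversibility \cite{LL}.

\subsection{Open problem}
We do not know whether $(T_\e-\ts)/\delta_\nu$ has a limit. The viscous damping depends on the path followed in phase space, and nonlinear interactions can connect different paths, so that linear theory may not predict the constant. We also do not treat partial viscosities or semi-simple transitions. In particular the complex Burgers equation, whose transition is semi-simple, lies outside Assumption \ref{ass}.

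\section{Basic analysis: normal form and inviscid bounds}\label{sec:basic}

We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and product of $L^2,$ and we put $\Lambda=(1-\Delta)^{1/2}.$ Throughout, $\e$ is small. The constants $c,C$ depend only on the system, on $s$ and $\ts,$ on the constants in \eqref{N1}--\eqref{N2} below, and on a bound for a fixed number of derivatives of $\phi.$ In the analytic case they may depend on the holomorphic extension of $\phi.$

We use the standard pseudo-differential calculus \cite[Chapter 18]{Ho}, with homogeneous symbols modified near $\xi=0.$ It includes the sharp G\aa rding inequality: a scalar symbol $p\ge0$ of order zero satisfies $\re\langle\op(p)w,w\rangle\ge-C\|\Lambda^{-1/2}w\|^2.$

\subsection{Normal form}\label{sec:nf}
Cover $[0,\ts]\times\T^d\times{\mathbb S}^{d-1}$ by finitely many of the charts of Assumption \ref{ass}. In each chart choose cut-offs $0\le\chi,\tilde\chi\le1$ in $(t,x,\omega),$ with $\tilde\chi=1$ on the support of $\chi,$ so that the sets $\{\chi>0\}$ still form a cover.

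To a $2\times2$ block we associate the triple $(\chi Q,\tilde\chi\mu,\tilde\chi h+1-\tilde\chi),$ where $Q$ consists of the two corresponding rows of the conjugating matrix. To a scalar block $\mu$ we associate $(\chi Q,\tilde\chi(\mu-1),1),$ where $Q$ consists of the corresponding row written twice. We evaluate these triples along $\phi$ and extend them in $\xi$ by homogeneity, with degrees $0,1,0.$ This gives finitely many triples $(Q_k,\mu_k,h_k)$ such that, on an interval $I=[0,\ts+\tau],$
\be\label{N1}
Q_kA=\begin{pmatrix}\mu_k&|\xi|\\ h_k|\xi|&\mu_k\end{pmatrix}Q_k,\qquad \sum_kQ_k^*Q_k\ge c,
\ee
where now $A=A(t,x,\phi,\xi).$ At a given point, $A$ is diagonalizable with real spectrum if and only if all the $h_k$ are positive.

A zero of $h_k$ with $t\le\ts$ occurs at $t=\ts.$ It is a minimum in $(x,\xi),$ so that $\d_th_k<0$ and $\{\mu_k,h_k\}=0$ there. By compactness, if $\tau$ is small, there are $C_0,\gamma>0$ such that
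\be\label{N2}
\d_th_k\le C_0h_k-\gamma,\qquad \d_th_k+\{\mu_k,h_k\}\le C_0h_k-\gamma\qquad\mbox{on } I.
\ee
Integrating the first inequality, and using $h_k(\ts)\ge0,$ we find
\be\label{N3}
h_k\ge c(\ts-t)\quad(t\le\ts),\qquad h_k\ge-C(t-\ts)\quad(t\ge\ts).
\ee

Let $\bmu_k$ be the self-adjoint part of $\op(\mu_k).$ Let $\bh_k$ be the self-adjoint part of $\op(h_k)+C\Lambda^{-1},$ with $C$ so large that $\bh_k(t)\ge\min h_k(t).$ By \eqref{N2} and G\aa rding's inequality,
\be\label{gard}
\big\langle(\d_t\bh_k+i[\bmu_k,\bh_k])v,v\big\rangle\le C_0\langle\bh_kv,v\rangle-\gamma\|v\|^2+C\|\Lambda^{-1/2}v\|^2.
\ee
Put $\cL=\d_t+\sum A_j(t,x,\phi)\d_j$ and $\cD_k=\d_t+i\bmu_k.$ Given $w,$ define $v_k,q_k$ by $(v_k,iq_k)^T=\op(Q_k)w.$ From \eqref{N1} we get
\be\label{ell}
\|w\|\le C\sum_k(\|v_k\|+\|q_k\|)+C\|\Lambda^{-1}w\|
\ee
and, omitting the index $k,$
\be\label{model}
\cD v=\Lambda q+f_1,\qquad \cD q=-\Lambda\bh v+f_2,\qquad \|f_i\|\le C(\|\cL w\|+\|w\|).
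\ee

\subsection{An estimate up to the transition time}

\begin{lem}\label{lem:noloss}
Let $T\le\ts,$ and suppose that $\|\cL w\|\le C\|w\|+f_0(t)$ on $[0,T].$ Then
$$ \int_0^T\|w\|^2dt\le C\|w(0)\|^2+C\int_0^Tf_0^2\,dt. $$
\end{lem}

\begin{proof}
Let $E=\|\Lambda^{-1}w\|^2+\sum_k(\|q_k\|^2+\langle\bh_kv_k,v_k\rangle).$ By \eqref{model},
\be\label{ident}
\frac d{dt}\big(\|q\|^2+\langle\bh v,v\rangle\big)=\big\langle(\d_t\bh+i[\bmu,\bh])v,v\big\rangle+2\re\big(\langle f_2,q\rangle+\langle f_1,\bh v\rangle\big).
\ee
Since $0\le\bh\le C,$ we have $\|\bh v\|^2\le CE.$ Also $\|\Lambda^{-1/2}v\|^2\le C\|w\|E^{1/2}.$ Hence \eqref{gard} gives
$$ E'\le-\gamma\sum_k\|v_k\|^2+CE+CE^{1/2}(\|w\|+f_0). $$
With \eqref{ell} this yields $E'+c\|w\|^2\le CE+Cf_0^2,$ and Gronwall's lemma concludes the proof.
\end{proof}

The symbol $\sum Q_k^*\,{\rm diag}(h_k,1)\,Q_k$ is a positive symmetrizer for $t<\ts.$ So the linearized inviscid equation, with smooth datum and source, has a smooth solution on $[0,\ts).$ Lemma \ref{lem:noloss}, applied to $\Lambda^nw,$ bounds it in $L^2(0,\ts;H^n)$ for every $n.$ By the equation it is then smooth on $[0,\ts]\times\T^d.$ If $\phi$ and the source have finite regularity, the same argument loses only a fixed number of derivatives.

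\subsection{Nearby data}
The next lemma is needed only for Theorem \ref{th2}.

\begin{lem}\label{lem:open}
Given a large integer $n_0,$ there are $s_1$ and an open neighborhood $\cU$ of $a$ in $H^{s_1}$ such that the following holds. Each $a'\in\cU$ generates an inviscid solution $\phi'$ on an interval $[0,\ts(a')],$ bounded in $C^{n_0}$ uniformly in $a'.$ Along $\phi',$ suitably extended, \eqref{N1}--\eqref{N3} hold with uniform constants, and the symbol has a Jordan block at time $\ts(a').$ Moreover
\be\label{holder}
|\ts(a')-\ts(a'')|\le C\|a'-a''\|^{1/2}.
\ee
\end{lem}

\begin{proof}
If $\phi'$ is $\eta$-close to $\phi$ in $C^{n_0},$ with $\eta$ small, then the triples evaluated along $\phi'$ satisfy \eqref{N1}--\eqref{N2}, with $\gamma/2$ in place of $\gamma.$ Let $[0,T')\subset I$ be the maximal interval on which $\phi'$ exists, is $\eta$-close to $\phi,$ and makes all the $h_k$ positive. Quasilinear systems with a smooth positive symmetrizer are locally well posed in $H^{s_1},$ with continuation governed by the Lipschitz norm \cite[Chapter 7]{Me2}. So $T'\ge\ts/2$ if $\cU$ is small, and $T'$ is reached only when one of the last two conditions fails or $I$ ends.

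Lemma \ref{lem:noloss} holds along $\phi'$ on $[0,T'),$ since its proof uses only \eqref{N1}, \eqref{N2} and $h_k\ge0.$ The Kato--Ponce and Moser inequalities allow us to apply it to $\Lambda^{s_1}\phi'.$ This bounds $\phi'$ in $L^2(0,T';H^{s_1}).$ By the equation, $\phi'$ is then bounded in $C^{n_0+1}$ if $s_1$ is large.

The extension of $\phi$ solves ${\rm (S)}_0$ up to an error $O(\tau).$ The same lemma therefore bounds $\phi'-\phi$ in $L^2_{t,x}$ by $C(\|a'-a\|+\tau).$ By interpolation, $\phi'$ is $\eta/2$-close to $\phi$ if $\tau$ and $\cU$ are small.

In the same way, two such solutions satisfy $\|\phi'-\phi''\|_{L^\infty}\le C\|a'-a''\|^{1/2}$ on their common interval. Along $\phi'',$ \eqref{N2} gives $h_k\ge c(T''-t).$ So if some $h_k$ vanishes along $\phi'$ at $T'\le T'',$ then $T''-T'\le C\|a'-a''\|^{1/2}.$ Taking $\phi'=\phi$ shows that $T''<\ts+\tau$ for all $a''\in\cU,$ if $\cU$ is small. Hence each maximal interval ends at a zero of some $h_k,$ and \eqref{holder} follows. At that time the spectrum is still real, so there is a Jordan block. Finally we extend $\phi'$ with a uniform $C^{n_0}$ bound, and \eqref{N2} persists for a uniform time.
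\end{proof}

\section{Proof of Theorem \ref{th1}(a): analytic bounds and the delay}\label{sec:delay}

\subsection{Analytic norms}
For $\rho\ge0$ let
$$ \|w\|_\rho=\sum_{\alpha\in{\mathbb N}^d}\frac{\rho^{|\alpha|}}{\alpha!}\|\d^\alpha w\|_{H^s},\qquad \|\nabla w\|_\rho=\sum_j\|\d_jw\|_\rho=\d_\rho\|w\|_\rho. $$
We have $\|fw\|_\rho\le C\|f\|_\rho\|w\|_\rho,$ and expanding the exponential gives
\be\label{four}
\|e^{\rho|D|}w\|_{H^s}\le\|w\|_\rho\le2^d\|e^{2d\rho|D|}w\|_{H^s}.
\ee
For small $r>0,$ we call {\it profile of radius $r$} a real function $\psi(t,x)$ that extends holomorphically in $x$ and satisfies
$$ \|\psi(t,\cdot+iy)\|_{H^{s+1}}\le C\quad\mbox{for }\max|y_j|\le2r,\qquad \|\psi(t)-\phi(t)\|_{H^s}\le C\e. $$
The function $u=\psi+w$ solves ${\rm (S)}_\e$ if and only if
\be\label{pert}
\cL_\psi w-\e\Delta w=\cQ(w)-R.
\ee
Here $\cL_\psi=\d_t+\sum A_j(t,x,\psi)\d_j+B_\psi$ is the linearization of ${\rm (S)}_0$ at $\psi,$ the residual of $\psi$ in ${\rm (S)}_\e$ is $R,$ and $\cQ$ collects the nonlinear terms. By Cauchy's inequalities in $x$ and $u,$ for $\rho\le r$ and $\|w\|_\rho\le c,$
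\be\label{comp}
\|\nabla(A_j(t,\cdot,\psi))\|_\rho+\|B_\psi\|_\rho\le C,\qquad \|\cQ(w)\|_\rho\le C\|w\|_\rho\big(\|w\|_\rho+\|\nabla w\|_\rho\big).
\ee

\subsection{Estimates around a profile}
Given a function $\rho(t)$ on $[0,\ts+\delta],$ we write
$$ \tn w=\sup_t\|w(t)\|_{\rho(t)}+\int_0^{\ts+\delta}\|\nabla w(t)\|_{\rho(t)}dt. $$
We consider solutions of $\cL_\psi w-\e\Delta w=f$ for which
\be\label{src}
\|f\|_{\rho(t)}\le f_0(t)+\Gamma\|w\|_{\rho(t)}+\delta^{3/2}\|\nabla w\|_{\rho(t)}.
\ee

\begin{lem}\label{lem:an}
Let $\e^{1/3}\le\delta\le c$ and $L=\delta^3/\e.$ Let $\psi$ be a profile of radius $r$ on $[0,\ts+\delta].$ There is a constant $C_1$ such that, if $C_1\delta^{3/2}\le r,$ the following holds.

{\rm (A)} There is a Lipschitz function $\rho,$ with $\rho(0)=0$ and $0\le\rho\le C_1\delta^{3/2},$ for which \eqref{src} implies
$$ \tn w\le\delta^{-C}e^{C(L+\Gamma)}\Big(\|w(0)\|_{H^s}+\int f_0\Big). $$

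{\rm (B)} If $C_1\delta^{3/2}\le\rho_0\le r,$ there is a Lipschitz function $\rho,$ with $\rho(0)=\rho_0$ and $\rho_0/C_1\le\rho\le\rho_0,$ for which \eqref{src} implies
$$ \tn w\le\delta^{-C}e^{C\Gamma}\Big(\|w(0)\|_{\rho_0}+\int f_0\Big). $$
The same holds for $\cL_\psi+\e\Delta,$ solved backward from the time $\ts+\delta.$
\end{lem}

\begin{proof}
{\it The $L^2$ estimate.} Let $m(t)=\delta+(\ts-t)_+,$ and let $\iota(t)$ be the indicator function of $\{|t-\ts|\le\delta\}.$ Put $\vartheta(t)=C(t-\ts+\delta)_+,$ so that $\vartheta\le C\delta\iota.$ By \eqref{N3} we can choose the constant so that $\bh_k+\vartheta\ge cm.$ Define a norm $[\,\cdot\,]$ and a self-adjoint operator $\Sigma$ of order zero by
$$ [w]^2=\langle\Sigma w,w\rangle=\|\Lambda^{-1}w\|^2+\sum_k\big(\|q_k\|^2+\langle(\bh_k+\vartheta)v_k,v_k\rangle\big). $$
By \eqref{ell}, $cm^{1/2}\|w\|\le[w]\le C\|w\|.$ We write $[\nabla w]=\sum_j[\d_jw].$

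Let $\cL w-\e\Delta w=f,$ and differentiate $[w]^2.$ By \eqref{model} and \eqref{ident}, the terms that come from $\cL$ and $\d_t\Sigma$ are $O(\|w\|^2),$ except for $2\vartheta\re\langle\Lambda q_k,v_k\rangle.$ Since $\|\Lambda q_k\|\le C([\nabla w]+\|w\|),$ this term is at most $C\delta^{1/2}\iota\,[w][\nabla w]+C\|w\|^2$ in modulus. For the viscous term, two integrations by parts give
$$ 2\re\langle\Sigma\Delta w,w\rangle=-2\sum_j[\d_jw]^2+\sum_j\big\langle[\d_j,[\d_j,\Sigma]]w,w\big\rangle, $$
and the last sum is $O(\|w\|^2).$ We divide by $2[w]$ and use $\e y^2/z\ge\beta y-\beta^2z/(4\e).$ For every $\beta\ge0$ we obtain
\be\label{L2}
\frac d{dt}[w]\le\Big(\frac Cm+\frac{C\beta^2}\e\Big)[w]+\big(C\delta^{1/2}\iota-\beta\big)[\nabla w]+C\|f\|.
\ee

{\it Summation.} Now let $\cL_\psi w-\e\Delta w=f,$ and apply \eqref{L2} to $\Lambda^s\d^\alpha w.$ The source is
\begin{multline*}
\Lambda^s\d^\alpha(f-B_\psi w)-\sum_j\Big(\Lambda^s[\d^\alpha,A_j(\psi)]\d_jw\\
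+\Lambda^s\big(A_j(\psi)-A_j(\phi)\big)\d_j\d^\alpha w+[\Lambda^s,A_j(\phi)]\d_j\d^\alpha w\Big).
\end{multline*}
We have $\|A_j(\psi)\|_\rho-\|A_j(\psi)\|_0\le C\rho$ by \eqref{comp}. By Leibniz' rule, the sum of the $L^2$ norms of these sources, with weights $\rho^{|\alpha|}/\alpha!,$ is therefore at most $\|f\|_\rho+C\|w\|_\rho+C(\rho+\e)\|\nabla w\|_\rho.$

Put $[w]_\rho=\sum_\alpha\rho^{|\alpha|}[\Lambda^s\d^\alpha w]/\alpha!,$ so that $\d_\rho[w]_\rho=[\nabla w]_\rho.$ Using \eqref{src} and $\e\le\delta^{3/2},$ we find
$$ \frac d{dt}[w]_\rho\le C\Big(\frac1m+\frac\Gamma{m^{1/2}}+\frac{\beta^2}\e\Big)[w]_\rho+\Big(\rho'-\beta+C'\frac{\rho+\delta^{3/2}}{m^{1/2}}+C'\delta^{1/2}\iota\Big)[\nabla w]_\rho+Cf_0. $$
We choose $\rho$ to solve
\be\label{ode}
\rho'=\beta-2C'\Big(\frac{\rho+\delta^{3/2}}{m^{1/2}}+\delta^{1/2}\iota\Big).
\ee
If $\rho\ge0,$ the term in $[\nabla w]_\rho$ is then at most $-c\delta^{3/2}\|\nabla w\|_\rho.$ Since $\int m^{-1}\le C|\log\delta|$ and $\int m^{-1/2}\le C,$ Gronwall's lemma gives
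$$ \tn w\le\delta^{-C}e^{C(\Gamma+\beta^2/\e)}\Big(\|w(0)\|_{\rho(0)}+\int f_0\Big). $$
We also have $\int_0^t(\delta^{3/2}m^{-1/2}+\delta^{1/2}\iota)\le C\delta^{3/2}t.$ Duhamel's formula for \eqref{ode} thus shows that
$$ c(\rho(0)+\beta t)-C\delta^{3/2}t\le\rho(t)\le\rho(0)+\beta t. $$
For (A) we take $\rho(0)=0$ and $\beta$ a large multiple of $\delta^{3/2}.$ For (B) we take $\beta=0.$ The terms in \eqref{L2} other than the viscous one were bounded in modulus, so the proof of (B) also applies backward in time.
\end{proof}

The sums above are finite. Indeed, for fixed $\e$ the heat semigroup creates in time $t$ a radius of order $t^{1/2},$ and it gains one derivative at the cost $t^{-1/2}.$ For Lipschitz $\rho,$ the usual fixed point argument therefore gives solutions with $\|w\|_{\rho(t)}$ continuous and $\|\nabla w\|_{\rho(t)}$ integrable. For \eqref{pert} they persist as long as $\|w\|_\rho\le c.$

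By \eqref{comp} and a continuity argument, {\it the bounds {\rm (A)} and {\rm (B)} hold for the nonlinear equation \eqref{pert},} with $\Gamma=1$ and $f_0=\|R\|_\rho,$ provided that their right-hand sides are at most $c\delta^{3/2}.$

\subsection{The reference viscous solution}
We consider two settings.
\begin{itemize}
\item {\it Smooth:} $r=\e^{1/2-\eta}$ with $0<\eta\le1/4,$ and $a_\e={\bf 1}_{|D|\le1/r}\,a.$
\item {\it Analytic:} $\phi$ is analytic, $r$ is a small constant, and $a_\e=a.$
\end{itemize}

\begin{lem}\label{lem:ref}
The solution $u^\e$ to ${\rm (S)}_\e$ with datum $a_\e$ exists on $[0,\ts+cr^{2/3}]$ and is a profile of radius $cr.$ In the smooth setting only a fixed number of derivatives of $\phi$ is needed, and the constants do not depend on $\eta.$
\end{lem}

\begin{proof}
We use (B) with $\rho_0=r$ and $\delta=(r/C_1)^{2/3}.$ In the analytic setting take $\psi=\phi,$ whose residual is $-\e\Delta\phi.$ This gives $\|u^\e-\phi\|_{r/C_1}\le C\e,$ which is enough.

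In the smooth setting we first build a formal expansion $\phi^J=\phi+\e\phi_1+\dots+\e^J\phi_J,$ with $\phi_j(0)=0.$ Each $\phi_j$ solves the linearized inviscid equation, with a source determined by the previous terms. By the remark after Lemma \ref{lem:noloss}, it is regular up to $\ts.$ We extend the $\phi_j$ across $\ts$ and let $\psi={\bf 1}_{|D|\le1/r}\,\phi^J.$ Then $\psi$ is a profile of radius $2r,$ and $\psi(0)=a_\e.$

The residual of $\psi$ in $H^s$ is $O(\e^{J+1}+(t-\ts)_+^{6J}+r^{4J}),$ hence $O(\e^J)$ on $[0,\ts+\delta].$ It is bounded in $H^s$ on the complex translates $\max|y_j|\le4r.$ The three lines theorem and Cauchy's inequalities give $\|R\|_r\le C_J\e^{J/2}.$ The loss $\delta^{-C}$ in (B) is a power of $\e$ that does not depend on $J$ or $\eta.$ For a suitable fixed $J$ we get $\|u^\e-\psi\|_{r/C_1}\le\e^2,$ and the lemma follows.
\end{proof}

\subsection{The delay}\label{sec:delay:end}
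From now on $\psi=u^\e,$ so that $R=0.$ We denote by $Sb$ the solution of $(\cL_\psi-\e\Delta)w=0$ with datum $b.$ If $L\ge|\log\e|$ and $\Gamma\le1,$ the prefactor in (A) is at most $e^{C_2L},$ for some constant $C_2\ge1.$ Suppose that
\be\label{range}
K_0|\log\e|\le\log(1/\nu)\le c_0r^2/\e,
\ee
with $K_0$ large and $c_0$ small, and put
\be\label{Ldelta}
L=\frac{\log(1/\nu)}{4C_2},\qquad \delta=(\e L)^{1/3}=(4C_2)^{-1/3}\delta_\nu.
\ee
Let $\|b\|_{H^s}\le2\nu,$ let $u$ be the solution with datum $a_\e+b,$ and put $W=u-u^\e.$ Then $u$ exists on $[0,\ts+\delta],$ and
\be\label{stab}
\tn W\le2\nu^{3/4},\qquad \sup_t\|W-Sb\|\le\nu,\qquad \|W(\ts)\|\le2\e^{-C_2}\nu.
\ee
The first bound is (A). By \eqref{comp} it implies $\int\|\cQ(W)\|_\rho\le C\nu^{3/2}.$ Then (A), applied to $W-Sb,$ gives $\tn{W-Sb}\le C\nu^{5/4}$ and the second bound. The third bound is (A) with $|\log\e|$ in place of $L.$

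If $\nu=\e^K,$ we use the smooth setting with $\eta=1/4.$ Then \eqref{range} holds, and $\|a-a_\e\|_{H^s}\le\nu^3$ for small $\e.$ In the other case of Theorem \ref{th1} we use the analytic setting. In both cases the first bound in \eqref{stab} proves Theorem \ref{th1}(a).

\section{Proof of Theorem \ref{th1}(b): growth after the delay}\label{sec:growth}

\subsection{An indefinite energy}
For large $\lambda$ let
$$ P=\lambda+\e\Lambda^2,\qquad \Pi=P\Lambda^{-1}=\lambda\Lambda^{-1}+\e\Lambda. $$
Choose $K_1\ge1$ such that $|\langle\op(A)w,w\rangle|\le\frac12K_1\langle\Lambda w,w\rangle.$ Let $\chi=\chi_0(\Pi),$ where $0\le\chi_0\le1$ is smooth, equal to $1$ on $[0,K_1]$ and to $0$ on $[2K_1,\infty).$ The symbol $\pi$ of $\Pi$ satisfies $|\d^\alpha\pi|\le C_\alpha\pi\langle\xi\rangle^{-|\alpha|}.$ Hence $\chi$ is of order zero, uniformly in $\lambda$ and $\e.$ On the support of $\chi$ we have
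\be\label{supp}
\lambda\Lambda^{-1}+\e\Lambda\le2K_1.
\ee
We now include this cut-off in the definition of the components:
$$ w^\circ=(1-\chi)w,\qquad (v_k,iq_k)^T=\chi\,\op(Q_k)w,\qquad p_k=\Pi v_k,\qquad z_k=q_k-p_k. $$
The energy is the Hermitian form
\be\label{defE}
\cE(t,w)=\|w^\circ\|^2+\sum_k\Big(\|z_k\|^2+\|p_k\|^2+\langle\bh_k(t)v_k,v_k\rangle\Big).
\ee
By \eqref{supp}, $|\cE(t,w)|\le C\|w\|^2.$

\begin{prop}\label{prop:energy}
Let $\ts\le t_0<T,$ $M\ge1,$ $M^2(T-\ts)\le c$ and $\lambda\ge C.$ Let $W,$ possibly complex, satisfy on $[t_0,T]$
\be\label{ineq}
\|\cL W-\e\Delta W\|\le C\big(M\|W\|+\e\|\nabla W\|\big).
\ee
Then
\be\label{carl}
\int_{t_0}^Te^{-2\lambda(t-t_0)}\|W\|^2dt\le C\|W(t_0)\|^2+Ce^{-2\lambda(T-t_0)}\|W(T)\|^2.
\ee
If moreover $\cE(t_0,W(t_0))<0,$ then
\be\label{grow}
\|W(t)\|^2\ge c\,e^{2\lambda(t-t_0)}\,|\cE(t_0,W(t_0))|,\qquad t_0\le t\le T.
\ee
\end{prop}

\begin{proof}
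Let $w=e^{-\lambda(t-t_0)}W$ and $\cE=\cE(t,w(t)).$ By \eqref{N3} there is $\kappa=C(T-\ts)$ such that $\bh_k+\kappa\ge0.$ Put
$$ V=\sum_k\|v_k\|^2,\qquad \cE_+=\cE+\kappa V,\qquad X=M\|w\|+\e\|\Lambda w^\circ\|. $$
Then $\cE_+$ is a sum of nonnegative terms. It controls $\|w^\circ\|^2,$ $\|z_k\|^2$ and $\|p_k\|^2,$ and
$$ \|\bh_kv_k\|\le C\cE_+^{1/2}+\kappa V^{1/2}. $$
By \eqref{supp}, $\|\Lambda^{-1}w\|\le\|w^\circ\|+2K_1\lambda^{-1}\|w\|.$ We apply \eqref{ell} to $\chi w,$ and note that $[\chi,\op(Q_k)]$ is of order $-1.$ For large $\lambda$ this gives
\be\label{coer}
\|w\|^2\le C(\cE_++V).
\ee
By \eqref{supp} again, $\e\|\Lambda w\|\le CX.$ So \eqref{ineq} gives $\|(\cL+P)w\|\le CX.$

{\it The outer frequencies.} We have $\|(\cL+P)w^\circ\|\le CX.$ On the spectrum of $w^\circ$ we have $P\ge K_1\Lambda.$ By the choice of $K_1,$
\be\label{outer}
\frac d{dt}\|w^\circ\|^2\le-\e\|\Lambda w^\circ\|^2+CX\|w^\circ\|.
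\ee

{\it The blocks.} The commutator of $P$ with $\chi\,\op(Q_k)$ contributes $O(\e\|\Lambda w\|).$ As in \eqref{model}, omitting $k,$ we thus have
$$ \cD v+Pv=\Lambda q+f_1,\qquad \cD q+Pq=-\Lambda\bh v+f_2,\qquad \|f_i\|\le CX. $$
Since $Pv=\Lambda p,$ this can be written, with $f_3=\Pi f_1+i[\bmu,\Pi]v,$ as
$$ \cD v=\Lambda z+f_1,\qquad \cD p=Pz+f_3,\qquad \cD z=-2Pz-Pp-\Lambda\bh v+f_2-f_3. $$
In the derivative of the energy the terms $\re\langle Pz,p\rangle$ and $\re\langle\Lambda z,\bh v\rangle$ cancel exactly, and
\begin{multline}\label{key}
\frac d{dt}\big(\|z\|^2+\|p\|^2+\langle\bh v,v\rangle\big)=-4\langle Pz,z\rangle+\big\langle(\d_t\bh+i[\bmu,\bh])v,v\big\rangle\\
+2\re\big(\langle f_2,z\rangle+\langle f_3,p-z\rangle+\langle f_1,\bh v\rangle\big).
\end{multline}
The spectrum of $p-z$ lies in the support of $\chi,$ so $|\langle\Pi f_1,p-z\rangle|\le CX\|p-z\|.$ Also
$$ \|[\bmu,\Pi]v\|\le C\lambda\|\Lambda^{-1}v\|+C\e\|\Lambda v\|\le C\|p\|. $$
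Finally $\|\Lambda^{-1/2}v\|^2\le2K_1\lambda^{-1}\|v\|^2,$ so the last term in \eqref{gard} is absorbed for large $\lambda.$

{\it Conclusion.} Adding \eqref{outer} and \eqref{key}, we obtain
$$ \cE'\le-\e\|\Lambda w^\circ\|^2-\frac\gamma2V+C\cE_++CX\big(\cE_+^{1/2}+\kappa V^{1/2}\big). $$
By \eqref{coer} and Young's inequality,
$$ \cE'+c\|w\|^2\le CM^2\cE_+-\Big(\frac\gamma4-CM\kappa\Big)V. $$
We substitute $\cE_+=\cE+\kappa V.$ Since $M^2\kappa$ is small, this leaves
$$ \cE'+c\|w\|^2\le CM^2\cE. $$
As $M^2(T-t_0)\le c$ and $|\cE|\le C\|w\|^2,$ integration gives \eqref{carl}. If $\cE(t_0)<0,$ the same inequality gives $\cE(t)\le\cE(t_0),$ and \eqref{grow} follows.
\end{proof}

\subsection{Amplification for the linearized equation}

\begin{lem}\label{lem:seed}
There are constants $\theta,C_3>0$ with the following property. Let $L=\delta^3/\e\ge|\log\e|$ and $\delta^{3/2}\le cr.$ Put $t_1=\ts+\delta$ and $\lambda=\theta^2L/\delta.$ Then there is a complex datum $b$ such that
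$$ \|e^{\sqrt\e|D|}b\|_{H^s}\le e^{C_3L},\qquad \cE\big(t_1,(Sb)(t_1)\big)\le-c\delta. $$
\end{lem}

\begin{proof}
{\it A wave packet with negative energy.} At some point $(\ts,x_\star,\omega_\star)$ the matrix $A$ has a Jordan block. So there are $\mu_\star\in\R$ and a unit vector $e_\star$ that lies in both the kernel and the range of $A-\mu_\star.$ By \eqref{N1}, at this point $Q_ke_\star$ lies in the kernel and the range of the $k$-th block minus $\mu_\star.$ Hence
$$ Q_ke_\star=(c_k,0)^T,\qquad c_k=0\ \mbox{ unless }h_k=0,\qquad \sum_k|c_k|^2\ge c. $$
Let $\Xi=\theta\delta^{3/2}/\e,$ so that $\Xi^{-1}\le\delta^{3/2}/\theta.$ Fix a nonzero smooth function $\varphi$ supported in the unit ball. Let $g$ be the multiple with $\|g\|=1$ of
$$ \sum_{\xi\in\Z^d}\varphi\big(\Xi^{-1/2}(\xi-\Xi\omega_\star)\big)\,e^{i\xi\cdot(x-x_\star)}. $$
Suppose that a symbol $p,$ homogeneous of degree zero, vanishes to order $j\in\{1,2\}$ at $(x_\star,\omega_\star).$ Poisson summation and integration by parts give
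$$ |\op(p)g(x)|\le C\,\Xi^{d/4-j/2}\big(1+\Xi^{1/2}|x-x_\star|\big)^{-d-1}, $$
whence $\|\op(p)g\|\le C\Xi^{-j/2}.$

On the spectrum of $g$ we have $\Pi\le3\theta\delta^{1/2}$ and $\chi=1.$ For $w=ge_\star$ at time $t_1,$ it follows that $w^\circ=0$ and that, in $L^2,$
$$ v_k=c_kg+O_\theta(\delta^{3/4}),\qquad q_k=O_\theta(\delta^{3/4}),\qquad p_k=c_k\Pi g+O_\theta(\delta^{3/4}). $$
If $c_k\ne0,$ then $h_k(\ts)$ vanishes to second order at $(x_\star,\omega_\star).$ Taylor's formula in time then gives
$$ \bh_k(t_1)g=\delta\,\d_th_k(\ts,x_\star,\omega_\star)\,g+O_\theta(\delta^{3/2}), $$
where $\d_th_k\le-\gamma$ by \eqref{N2}. Therefore $\cE(t_1,ge_\star)\le(C\theta^2-c)\delta+O_\theta(\delta^{3/2}).$ We fix $\theta\le1$ small. For small $\delta$ we obtain
\be\label{neg}
\cE(t_1,ge_\star)\le-c\delta.
\ee

{\it Reaching the packet from the initial time.} Let $n$ be a large constant, and put
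$$ \Xi_1=n\delta^{3/2}/\e,\qquad \rho_0=n^2\delta^{3/2}. $$
We solve backward in time the problem
$$ \cL_\psi y+\e\Delta y=2\e\Delta{\bf 1}_{|D|\le\Xi_1}y,\qquad y(t_1)=ge_\star, $$
which is parabolic in that direction. The right-hand side satisfies \eqref{src} with $\Gamma=2\e\Xi_1^2=2n^2L.$ By \eqref{four}, $\|g\|_{\rho_0}\le e^{Cn^2L}.$ So the backward form of (B) gives
\be\label{back}
\sup_t\|y(t)\|_{\rho_0/C_1}\le e^{Cn^2L},
\ee
with $C$ independent of $n.$ The function $y$ solves the forward equation up to a high-frequency error:
$$ \cL_\psi y-\e\Delta y=-2\e\Delta{\bf 1}_{|D|>\Xi_1}y. $$
Note that $\rho_0\Xi_1=n^3L$ and $\rho_0^2\ge\e.$ By \eqref{four} and \eqref{back}, for large $n$ and $\rho\le C_1\delta^{3/2},$ the norm $\|\cdot\|_\rho$ of this error is at most $e^{(Cn^2-cn^3)L}.$

We let $b=y(0)$ and apply (A) to $Sb-y.$ If $n$ is fixed large enough,
$$ \|(Sb)(t_1)-ge_\star\|\le e^{(C_2+Cn^2-cn^3)L}\le e^{-L}\le\e\le\delta^3. $$
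With \eqref{neg} this gives the bound on $\cE.$ The bound on $b$ follows from \eqref{back} and \eqref{four}, since $\rho_0/C_1\ge\sqrt\e.$
\end{proof}

Let $Y=L^2((\ts,\ts+\delta)\times\T^d).$

\begin{lem}\label{lem:amp}
There is $c_1>0$ such that, if $L=\delta^3/\e\ge C|\log\e|$ and $\delta^{3/2}\le cr,$ then some real $b_\star$ with spectrum in $\{|\xi|>1/r\}$ satisfies
$$ \|e^{\sqrt\e|D|}b_\star\|_{H^s}\le1,\qquad \|Sb_\star\|_Y\ge e^{c_1L}. $$
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:seed} with $\delta'=\delta/n$ and $L'=L/n^3,$ where $n$ is a new large constant. We multiply the resulting datum by $e^{-C_3L'}$ and still call it $b.$ The linearized equation implies \eqref{ineq} with $M=1.$ So \eqref{grow} applies from $t_0=\ts+\delta',$ with $\lambda=\theta^2L'/\delta'.$ Integrating over the last interval of length $\delta',$ we find
$$ \|Sb\|_Y\ge c\,\delta'e^{(\theta^2(n-2)-C_3)L'}\ge4e^{L'}, $$
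if $n$ is fixed large enough. Replacing $b$ by its real or imaginary part, we keep half of this bound.

By (B) with $\rho_0=C_1\delta^{3/2},$ and \eqref{four},
$$ \|S{\bf 1}_{|D|\le1/r}\,b\|_Y\le\delta^{-C}\le e^{L'}. $$
We take $b_\star={\bf 1}_{|D|>1/r}\,b$ and $c_1=n^{-3}.$
\end{proof}

\subsection{The nonlinear instability}
We return to \eqref{range} and \eqref{Ldelta}. With $b_\star$ from Lemma \ref{lem:amp}, we define a real linear form on $H^s$ by
$$ \zeta(b)=\frac{(Sb,Sb_\star)_Y}{\|Sb_\star\|_Y^2}. $$
Then $\zeta(b_\star)=1.$ By (A), the norm of $\zeta$ lies between $1$ and $\nu^{-1/4}.$

\begin{prop}\label{prop:core}
There is a constant $c_\star\in(0,1)$ such that the following holds. If $\|b\|_{H^s}\le2\nu$ and $|\zeta(b)|>\nu^{1+c_\star},$ then the solution with datum $a_\e+b$ satisfies $\|\nabla u(t)\|_{L^\infty}>c\delta^{-1/2}$ at some time $t\le\ts+C\delta.$
\end{prop}

\begin{proof}
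We may assume $c_1\le1.$ Put
$$ \lambda=\frac{c_1L}{4\delta},\qquad T=\ts+\frac{16C_2}{c_1}\,\delta,\qquad M=c\,\delta^{-1/2}, $$
with $c$ so small that $M^2(T-\ts)$ is as small as Proposition \ref{prop:energy} requires. Then $e^{-\lambda(T-\ts)}=\nu.$ If $c_0$ is small, $u^\e$ is defined up to $T,$ and $M\ge1+\|\nabla u^\e\|_{L^\infty}.$

Suppose that $\|\nabla u\|_{L^\infty}\le M$ as long as $u$ exists in $[0,T],$ and let $W=u-u^\e.$ While $u$ stays near $\phi$ we have $|\d_tW-\e\Delta W|\le CM.$ By \eqref{stab} and the maximum principle, $|W|\le C\delta^{1/2}$ for $t\ge\ts.$ So $u$ does stay near $\phi,$ and it exists up to $T.$ Moreover
\begin{multline*}
\cL W-\e\Delta W=F(u)-F(u^\e)-\sum_j\big(A_j(u)-A_j(u^\e)\big)\d_ju\\
-\sum_j\big(A_j(u^\e)-A_j(\phi)\big)\d_jW.
\end{multline*}
The right-hand side is pointwise at most $C(M|W|+\e|\nabla W|),$ which gives \eqref{ineq}. By \eqref{carl} with $t_0=\ts,$ and \eqref{stab},
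$$ \|W\|_Y\le Ce^{\lambda\delta}\big(\|W(\ts)\|+\nu\big)\le Ce^{c_1L/4}\e^{-C_2}\nu. $$
If $K_0$ is large, this and \eqref{stab} give $\|Sb\|_Y\le e^{c_1L/2}\nu.$ By Lemma \ref{lem:amp},
$$ |\zeta(b)|\le e^{-c_1L/2}\nu=\nu^{1+c_\star},\qquad c_\star=\frac{c_1}{8C_2}, $$
contrary to the hypothesis.
\end{proof}

To prove Theorem \ref{th1}(b), let $e$ be the unit vector of $H^s$ that represents $\zeta/\|\zeta\|.$ We apply Proposition \ref{prop:core} to $b+(a-a_\e),$ in the settings chosen at the end of Section \ref{sec:delay:end}. We have $|\zeta(b)|\ge|(b,e)_{H^s}|$ and $|\zeta(a-a_\e)|\le\nu^2.$ So the hypothesis of the proposition holds as soon as $|(b,e)_{H^s}|>\nu^{1+c_\star/2}.$

\section{Proof of Theorem \ref{th2}: random data of finite regularity}\label{sec:random}

In the smooth setting, Lemma \ref{lem:ref}, the bounds \eqref{stab} and Proposition \ref{prop:core} use only \eqref{N1}--\eqref{N3}, the Jordan block at the transition, and a fixed number $n_0$ of derivatives of $\phi.$ We choose $\cU$ by Lemma \ref{lem:open}. These results then hold uniformly for all reference data in $\cU.$ We let $M_0$ exceed by $1$ a bound for the gradients of the corresponding inviscid solutions.

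The constant $c_\star$ does not depend on $\eta.$ So we can fix $\eta\in(0,1/4]$ such that
\be\label{eta}
(1/2-\eta)(1+c_\star)>1/2.
\ee
Put $r=\e^{1/2-\eta}$ and $\nu=r^{\sigma-s-d}.$ For large $\sigma$ and small $\e,$ condition \eqref{range} holds, and
$$ \tfrac18\sigma|\log\e|\le\log(1/\nu)\le\tfrac12\sigma|\log\e|. $$
We split $a'=a+\varsigma G_\sigma$ into the independent parts
$$ a'_\e={\bf 1}_{|D|\le1/r}\,a',\qquad b={\bf 1}_{|D|>1/r}\,a'. $$
Almost surely $a'\in H^{\sigma-d},$ and we take $\sigma_0\ge s_1+d.$ Hence, almost surely on $\{a'\in\cU\},$ for all small $\e$ we have $a'_\e\in\cU$ and $\|b\|_{H^s}\le\nu.$ By \eqref{holder} we then have
$$ |\ts(a')-\ts(a'_\e)|\le C\nu^{1/2}=o(\delta_\nu). $$
We use $a'_\e$ as the reference datum. The first bound in \eqref{stab} gives the lower bound for $T_\e(a',M),$ for all $M\ge M_0.$

For the upper bound we condition on $a'_\e\in\cU.$ This fixes $\zeta$ and $b_\star,$ and $\zeta(b)$ is a Gaussian variable. The spectrum of $b_\star$ lies in $\{|\xi|>1/r\},$ and $\zeta(b_\star)=1.$ By the Cauchy--Schwarz inequality, the standard deviation of $\zeta(b)$ is at least $\varsigma/\|\Lambda^\sigma b_\star\|.$ Lemma \ref{lem:amp} gives $\|\Lambda^\sigma b_\star\|\le C_\sigma\e^{-\sigma/2}.$ The conditional probability that $|\zeta(b)|\le\nu^{1+c_\star}$ is therefore at most
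$$ C_\sigma\varsigma^{-1}\nu^{1+c_\star}\e^{-\sigma/2}\le C_\sigma\varsigma^{-1}\e^2, $$
by \eqref{eta}, if $\sigma_0$ is large.

Consider the event on which $a'_\e\in\cU,$ $\|b\|_{H^s}\le\nu,$ and the conclusion of Proposition \ref{prop:core} fails. By Fubini's theorem its probability is $O(\e^2).$ For $\e=1/n$ these probabilities are summable. The Borel--Cantelli lemma gives the upper bound for $T_\e(a',M),$ for all $M\le c\delta_\nu^{-1/2}.$ This completes the proof of Theorem \ref{th2}.

\end{document}
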